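\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{On arrangements of lines and corners in dense subsets of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\refstepcounter{section}

Write $[N]=\{1,\dots,N\}$, and let $a_r(N)$ be the largest density of a subset of $[N]$ with no arithmetic progression of length $r$. Szemer\'edi's theorem \cite{Sz} says that $a_r(N)\to0$. Gowers \cite{G} proved that $a_r(N)\ll(\log\log N)^{-c_r}$, and Leng, Sah and Sawhney \cite{LSS2} improved this to
\begin{equation}\label{e:lss}
a_r(N)\ll\exp\bigl(-(\log\log N)^{c_r}\bigr).
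\end{equation}
Kelley and Meka \cite{KM} obtained $a_3(N)\ll\exp(-(\log N)^c)$, which has the shape of Behrend's lower bound \cite{Be}. A recent preprint \cite{O}, not used here, announces such a bound for every $r$.

Much less is known in two dimensions. The qualitative theorem is due to Furstenberg and Katznelson \cite{FK}. Its first case, proved by Ajtai and Szemer\'edi \cite{AS}, concerns the \emph{corner} $(x,y)$, $(x+d,y)$, $(x,y+d)$. Answering a question of Gowers, Shkredov \cite{Sh1} showed that a subset of $[N]^2$ without corners has density $O((\log\log\log N)^{-c})$, and he later removed one logarithm \cite{Sh2}. Jaber, Liu, Lovett, Ostuni and Sawhney \cite{J} reached $\exp(-(\log N)^c)$. Peluse \cite{P} treated a four-point configuration over finite fields. Over the integers, the known bounds for larger, genuinely two-dimensional linear configurations come in general from removal lemmas and are of tower type or worse.

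A corner consists of the crossing points of three lines with given directions. We consider any number of lines. Let $\ell_1,\dots,\ell_h:\Z^2\to\Z$ be pairwise linearly independent linear forms. An \emph{arrangement} is the set of the $\binom h2$ crossing points of lines $\ell_1=v_1,\dots,\ell_h=v_h$, no three of which are concurrent. For example, the forms $x,y,x+y,x-y$ give the complete quadrilaterals
\begin{gather*}
(x,y),\quad (x+d+e,y),\quad (x,y+d+e),\\
(x+d-e,y),\quad (x,y-d+e),\quad (x+d,y+e),
\end{gather*}
where $de(d^2-e^2)\ne0$. Arrangements are related to the removal lemma for $K_h$ as corners are to the triangle removal lemma. By Fox's bound \cite{Fox}, a set of density $\delta$ contains an arrangement once $N$ exceeds a tower of height $O(\log(1/\delta))$. For $h\ge4$ we know of no better bound in the literature. Our main result is the following.

\begin{theorem}\label{t:A}
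Let $h\ge3$ and let $\ell_1,\dots,\ell_h$ be as above. There is a constant $C$, depending only on these forms, with the following property. If $0<\delta\le1/10$ and $N\ge\exp\exp(\log^C(1/\delta))$, then every set $A\subseteq[N]^2$ with $|A|\ge\delta N^2$ contains an arrangement.
\end{theorem}

Thus a bound of the form \eqref{e:lss} holds for every number of lines. A lower bound is given in Proposition \ref{p:lower}.

The same proof applies to corners whose side is a perfect power.

\begin{theorem}\label{t:B}
Let $m\ge2$. There is a constant $C=C(m)$ with the following property. If $0<\delta\le1/10$ and $N\ge\exp\exp(\log^C(1/\delta))$, then every set $A\subseteq[N]^2$ with $|A|\ge\delta N^2$ contains points $(x,y)$, $(x+z^m,y)$, $(x,y+z^m)$ with an integer $z\ge1$.
\end{theorem}

The best previous density bound here is $\exp(-(\log\log\log N)^c)$, due to Shao and Wijaya \cite{SW}, so we gain one exponential. A bound of our strength was known for sides $P(z)$ when the polynomial $P$ has a simple integer root, by combining \cite{KKL} with \cite{J}.

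These results do not settle the quantitative multidimensional Szemer\'edi problem. In particular they say nothing about axis-parallel squares. For $h=3$, Theorem \ref{t:A} is weaker than \cite{J}.

We follow Shkredov's plan of increasing the density inside a product of uniform sets. The graph counting develops arguments of \cite{KM,KLM,FHHK,J}. The main new step is Proposition \ref{p:unif}, which makes the sets extremely uniform, to any fixed order, after very few passages to subgrids. The deep external results that we use are stated as Theorems \ref{t:LSS} and \ref{t:KKL}.

\section{An outline of the proof}

We treat two cases together.

\emph{Case A} (Theorem \ref{t:A}). Put $m=1$. Adding, rescaling and reordering forms if necessary, assume that $\ell_1=x$ and $\ell_2=y$. Call $A\subseteq\Z^2$ \emph{free} if it contains no arrangement.

\emph{Case B} (Theorem \ref{t:B}). Here $m\ge2$, $h=3$, and the forms are $x,y,x+y$. Call $A$ \emph{free} if it contains no corner of side $z^m$, $z\ge1$.

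The constants $C,c>0$ may depend on $m$, on the forms and on parameters declared to be fixed. They may change from one occurrence to the next. With the same convention we write
\[
H(\gamma)=\exp(\log^C(1/\gamma)),\qquad 0<\gamma<1/10 .
\]
Also $t_+=\max(t,0)$, $e(t)=e^{2\pi it}$, and $\E_Q$ is the average over $Q$.

A \emph{grid} of side $L$ is a set $p+q[L]^2$, where $p\in\Z^2$ and the step $q$ is the $m$th power of a positive integer. We often identify it with $[L]^2$ by the map $p'\mapsto p+qp'$. Pulling back by this map takes free sets to free sets, and functions of $\ell_i$ to functions of $\ell_i$. A \emph{subgrid} is a subset which becomes a grid under this identification.

A \emph{frame} for $A$ consists of a grid $Q$, functions $f_1,\dots,f_h:\Z\to[0,1]$, a number $\alpha>0$, and a function $a$ with
\[
0\le a\le F\,1_A,\qquad\text{where } F=\prod_i f_i\circ\ell_i .
\]
Its \emph{surplus} is $s(Q)=\E_Q(a-\alpha F)$. A positive surplus forces $\alpha<1$. For a free set we shall repeat the following cycle.
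\[
\begin{array}{c}
\boxed{\text{a frame with positive surplus}}\\
\big\downarrow\ \text{pass to a subgrid (Section 3)}\\
\boxed{\text{the } f_i \text{ are replaced by uniform functions}}\\
\big\downarrow\ \text{count cliques (Section 4)}\\
\boxed{a\text{ is too dense on a product set}}\\
\big\downarrow\ \text{restrict two of the functions (Section 5)}\\
\boxed{\text{a frame with }\alpha\text{ replaced by at least }(1+c)\alpha}
\end{array}
\]
The cycle can be completed only $O(\log(1/\delta))$ times. Each time the surplus is divided by at most $H(\delta)$, and so is the logarithm of the side of the grid.

\section{On uniformity}

\begin{definition}
Let $C_0=4\max_i(|\ell_i(1,0)|+|\ell_i(0,1)|)$. A function $\phi:\Z\to[-1,1]$ is \emph{$\gamma$-uniform at scale $n$} if it is supported on an interval of length at most $C_0n$ and
\[
\sum_{x\in\Z,\ y\in\Z^{h-1}}\ \prod_{\omega\in\{0,1\}^{h-1}}\phi(x+\omega\cdot y)\le\gamma^{2^{h-1}}n^h .
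\]
It is \emph{$(\gamma,W,L)$-uniform} if, for every $r$, the function $x\mapsto\phi(r+Wx)$ is $\gamma$-uniform at scale $L/W$.
\end{definition}

\begin{lemma}\label{l:vN}
Let $\phi$ be $\gamma$-uniform at scale $n\ge1$.

\textup{1)} The sum of $\phi$ over any arithmetic progression is $O(\gamma n)$.

\textup{2)} Let $\lambda_1=x,\ \lambda_2=y,\ \lambda_3,\dots,\lambda_h$ be pairwise independent integer forms with coefficients $O(1)$. Let $|\phi_i|\le1$ for all $i$, let $\phi_1,\phi_2$ be supported on intervals of length $O(n)$, and let one of the $\phi_i$ equal $\phi$. Then
\[
\sum_{p\in\Z^2}\prod_i\phi_i(\lambda_i(p))=O(\gamma n^2).
\]
\end{lemma}

\begin{proof}
After translation both sums can be computed modulo a prime $P\asymp n$, large enough to prevent wrapping around. Then $\|\phi\|_{U^2(\Z_P)}\le\|\phi\|_{U^{h-1}(\Z_P)}\ll\gamma$. The normalized Fourier transform of a progression has bounded $\ell^{4/3}$ norm, so H\"older's inequality gives 1). Part 2) is the generalized von Neumann inequality for a system of complexity at most $h-2$; see \cite{G,GT}.
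\end{proof}

A \emph{nilsequence of degree $s$ with parameters $d,R$} is a function $\psi(x)=\Phi(g(x)\Gamma)$. Here $G/\Gamma$ is a filtered nilmanifold of degree $s$, dimension at most $d$ and complexity at most $R$, the sequence $g$ is polynomial, and $\Phi$ is $R$-Lipschitz with $|\Phi|\le1$. We take $R\ge2$. The substitution $x\mapsto r+qx$ preserves this class. Beyond that we need only the following two results of Leng, Sah and Sawhney.

\begin{theorem}[{\cite[Theorem 1.2]{LSS1}, \cite[Lemma 2.1]{LSS2}}]\label{t:LSS}
Fix $s\ge1$.

\textup{1)} If $|\phi|\le1$ and $\|\phi\|_{U^{s+1}[n]}\ge\gamma$, then $|\E_{[n]}\phi\overline\psi|\ge1/H(\gamma)$ for some nilsequence $\psi$ of degree $s$ with $d\le\log^C(1/\gamma)$ and $R\le H(\gamma)$.

\textup{2)} Given $T$ nilsequences of degree $s$ with parameters $d,R$, put $\sigma=c(Td)^{-C}$. Then $[n]$ can be partitioned into at most $2n^{1-\sigma}$ progressions, on each of which each of the nilsequences varies by at most $R^{Cd^C}n^{-\sigma}$.
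\end{theorem}

In Case A, a \emph{$T$-phase} is a nilsequence of degree $h-2$ with $d,R\le T$. In Case B it is a function $e(\theta x)$.

\begin{lemma}\label{l:tile}
For $T\ge2$ there is $\sigma\ge T^{-C}$ with the following property. Let $\log L\ge T^C$, and let $\psi_{ij}$, $i\le h$, $j\le T$, be $T$-phases. Then all but $L^{2-\sigma}$ points of $[L]^2$ can be partitioned into subgrids of side at least $L^\sigma$, on each of which every $\psi_{ij}\circ\ell_i$ varies by at most $L^{-\sigma}$.
\end{lemma}

\begin{proof}
First fix $i$. We claim that, for some $\sigma_0\ge T^{-C}$, the interval $[-C_0L,C_0L]$ splits into at most $L^{1-\sigma_0}$ progressions whose steps are $m$th powers and on which each $\psi_{ij}$ varies by at most $L^{-\sigma_0}$.

In Case A this is Theorem \ref{t:LSS}. In Case B write $\psi_{ij}(x)=e(\theta_jx)$, and apply that theorem to the sequences $e(\theta_jz^m)$, $z\le L^{1/(4m)}$. One of the resulting progressions has more than $m$ terms; let $r$ be its step. Taking $m$th differences gives $\|m!\,r^m\theta_j\|\le L^{-\sigma_1}$ for all $j$, where $T^{-C}\le\sigma_1\le1/2$. Put $q=(m!\,r)^m$. Then $q\ll L^{1/4}$ and $\|q\theta_j\|\ll L^{-\sigma_1}$. Cutting the residue classes modulo $q$ into pieces of length about $L^{\sigma_1/2}$ proves the claim.

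Let $P$ be one of the progressions, and suppose that it has at least $L^{\sigma_0/2}$ terms. Its step is $q\ll L^{1-\sigma_0/2}$. Tile $\Z^2$ by grids of step $q$ and side $M=\lceil L^{\sigma_0/4}\rceil$, and keep the tiles lying in $[L]^2\cap\ell_i^{-1}(P)$. Do this for every such $P$. A point $p\in[L]^2$ can remain uncovered for three reasons only:
\begin{itemize}
\item $\ell_i(p)$ lies in a shorter progression;
\item $\ell_i(p)$ is among the first or last $C_0M$ terms of its progression;
\item $p$ is within $O(L^{1-\sigma_0/4})$ of the boundary of the square.
\end{itemize}
The form $\ell_i$ takes each value at most $L$ times on $[L]^2$, so there are $O(L^{2-\sigma_0/4})$ such points.

Now perform this construction for $i=1$, then inside each tile for $i=2$, and so on up to $i=h$.
\end{proof}

Let $I_i$ be the smallest interval containing $\ell_i([L]^2)$, so that $I_1=I_2=[L]$. The next lemma is an energy increment argument of the kind used in \cite{LSS2}.

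\begin{lemma}\label{l:reg}
For $0<\gamma<1/10$ there is $\sigma\ge1/H(\gamma)$ with the following property. Let $W$ be an $m$th power, let $\log L\ge H(\gamma)\log(2W)$, and let $f_i:I_i\to[0,1]$. Then there are partitions $\mathcal B_i$ of $I_i$ such that, with $g_i=\E(f_i\mid\mathcal B_i)$ and all functions extended by zero,

\textup{1)} $(f_i-g_i)\chi$ is $(\gamma,W,L)$-uniform for every $\mathcal B_i$-measurable $\chi:I_i\to[0,1]$;

\textup{2)} all but $\gamma L^2$ points of $[L]^2$ can be partitioned into subgrids of side at least $L^\sigma$, each of which is mapped by every $\ell_i$ into one atom of $\mathcal B_i$.
\end{lemma}

\begin{proof}
Work separately in each residue class of $I_i$ modulo $W$, parametrized by an interval, and start from the trivial partition of the class. Suppose that 1) fails there for some $\chi$. Then $(f_i-g_i)\chi$ has correlation at least $\eta=1/H(\gamma)$ with a $(1/\eta)$-phase $\psi$. In Case A this is Theorem \ref{t:LSS}, and in Case B it is the Fourier inverse theorem for $U^2$.

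Cut $\mathbf C$ into squares of side $\eta/4$, and refine the partition according to the square containing $\psi$. Now $\psi$ is within $\eta/2$ of a measurable function bounded by $1$. Hence the new conditional expectation differs from the old one by at least $\eta/2$ in $L^1$, and its mean square is larger by at least $\eta^2/4$. The process therefore stops after at most $T=\lceil4/\eta^2\rceil$ steps.

Put $\xi=c\gamma\eta/T$. By averaging, at each step we can translate the squares so that $\psi$ lies within $\xi$ of their boundaries on a proportion at most $16\xi/\eta$ of the class. Call these elements bad. If $c$ is small, at most $\gamma L^2/2$ points of $[L]^2$ have a bad image under some $\ell_i$.

Apart from $2WL$ points, $[L]^2$ is a union of $W^2$ subgrids of step $W$ and side $\lfloor L/W\rfloor$. Each $\ell_i$ maps such a subgrid into one residue class. Apply Lemma \ref{l:tile} to each subgrid and the phases of its $h$ classes. By the assumption on $L$, the phases vary by at most $\xi$ on the tiles, and at most $\gamma L^2/2$ points are uncovered in total. If the image of a tile under $\ell_i$ meets two atoms, then this whole image is bad. Discarding such tiles gives 2).
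\end{proof}

To make a function $\gamma$-uniform by repeatedly passing to subgrids could take a power of $1/\gamma$ steps, which is too many. Instead we stop as soon as its structured part is roughly constant, and then correct the function itself.

\begin{proposition}\label{p:unif}
Fix $0<\eps\le1/(100h)$. Consider a frame of side $L_0$ and surplus at least $e^{-K}$, where $K\ge2$. Let $\gamma\le e^{-CK}$, let $W$ be an $m$th power, and suppose that $\log L_0\ge H(\gamma)\log(2W)$.

Then there is a subgrid $Q$, identified with $[L]^2$, with $\log L\ge\log L_0/H(\gamma)$, and there are numbers $\delta_i\in(0,1]$, functions $\nu_i:\Z\to[0,1]$ and a function $a'$ such that

\textup{1)} every $\nu_i-\delta_i$ is $(\gamma,W,L)$-uniform;

\textup{2)} $0\le a'\le1_{A\cap Q}\prod_i\nu_i\circ\ell_i$;

\textup{3)} $D:=\prod_i\delta_i\ge e^{-K-3}$ and $\E_Qa'\ge(1-\eps)\alpha D$.
\end{proposition}

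\begin{proof}
\emph{Choice of the subgrid.} Put $\theta=1/(2hK)$ and $\kappa=\theta\eps^4$. For a subgrid $Q$ let $\delta_i(Q)=\E_Qf_i\circ\ell_i$, and if $s(Q)>0$ let
\[
\Psi(Q)=s(Q)\prod_i\delta_i(Q)^{-\theta}.
\]
Since $s(Q)\le\delta_i(Q)\le1$, we have $s(Q)\le\Psi(Q)\le s(Q)^{1-h\theta}\le1$.

Take $\sigma$ from Lemma \ref{l:reg}. As long as the current grid, of side $L$, has a subgrid of side at least $L^\sigma$ on which $\Psi$ is larger by a factor of at least $1+\kappa$, pass to that subgrid. There are at most $2K/\kappa=O(K^2)$ steps, so the final grid $Q$ has the required size. Identify it with $[L]^2$, replace $f_i$ by $f_i1_{I_i}$, and write $s=s(Q)$, $\delta_i=\delta_i(Q)$. From $\Psi(Q)\ge e^{-K}$ we get
\[
s\ge e^{-K-1},\qquad D\ge s^h,\qquad D^{-\theta}\le e .
\]
Every subgrid $Q^*$ of side at least $L^\sigma$ satisfies
\begin{equation}\label{e:max}
s(Q^*)\le(1+\kappa)\,s\prod_i\bigl(\delta_i(Q^*)/\delta_i\bigr)^\theta\le6s .
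\end{equation}

\emph{The structured parts are almost constant.} Apply Lemma \ref{l:reg}. The tiles and the uncovered set form a partition of $Q$. Let $x_i$ be the conditional expectation of $f_i\circ\ell_i/\delta_i$ on this partition, so that $\E_Qx_i=1$. Sum the first inequality of \eqref{e:max} over the tiles. Since $2h\theta\le1$, H\"older's inequality gives
\[
s-\gamma\le(1+\kappa)s\,\E_Q\prod_ix_i^\theta\le(1+\kappa)s\prod_i(\E_Q\sqrt{x_i})^{2\theta}.
\]
Each factor in the last product is at most $1$, and $\gamma\le\kappa s$. Hence $(\E_Q\sqrt{x_i})^{2\theta}\ge e^{-3\kappa}$, and so $\E_Q(1-\sqrt{x_i})^2\le3\eps^4$. By Cauchy--Schwarz, $\E_Q|x_i-1|\le4\eps^2$. Thus $\E_Q(x_i-1)_+\le2\eps^2$.

Let $Z_i=\{g_i>\delta_i\}$. The function $(f_i-g_i)1_{Z_i}$ is uniform, and $1_{Z_i}\circ\ell_i$ is constant on tiles. Applying Lemma \ref{l:vN} on each coset of $W\Z^2$, we obtain
\begin{align}
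\E_Q(g_i\circ\ell_i-\delta_i)_+
&=\E_Q\bigl((f_i-\delta_i)1_{Z_i}\bigr)\circ\ell_i+O(\gamma)\notag\\
&\le\delta_i\E_Q(x_i-1)_++O(\gamma)\le3\eps^2\delta_i.\label{e:up}
\end{align}
In the same way $\E_Qg_i\circ\ell_i=\delta_i+O(\gamma)$, whence
\begin{equation}\label{e:down}
\E_Q(\delta_i-g_i\circ\ell_i)_+\le4\eps^2\delta_i .
\end{equation}

\emph{The correction.} Put $w_i=\delta_i/\max(g_i,\delta_i)$, $w=\prod_iw_i\circ\ell_i$ and $a'=wa1_Q$. Define
\[
\nu_i=\delta_i+(f_i-g_i)\chi_i,\qquad
\chi_i=\begin{cases}\delta_i/g_i,&g_i\ge\delta_i,\\ (1-\delta_i)/(1-g_i),&g_i<\delta_i.\end{cases}
\]
Assertion 1) follows from Lemma \ref{l:reg}. Where $g_i\ge\delta_i$ we have $\nu_i=w_if_i$. Elsewhere
\[
\nu_i=f_i+(1-f_i)\frac{\delta_i-g_i}{1-g_i}.
\]
So $w_if_i\le\nu_i\le1$, which gives 2).

The function $w$ is constant on tiles, and $\E_Q(1-w)\le3h\eps^2$ by \eqref{e:up}. The second inequality of \eqref{e:max} therefore yields
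\begin{equation}\label{e:keep}
\E_Qw(a-\alpha F)\ge s-18h\eps^2s-\gamma\ge s/2 .
\end{equation}
By Lemma \ref{l:vN} we may replace the factors $w_if_i$ by $w_ig_i$ one at a time. Thus
\[
\E_QwF=\E_Q\prod_i\min(g_i\circ\ell_i,\delta_i)+O(\gamma).
\]
By \eqref{e:down} this lies between $(1-\eps)D$ and $2D$. Now \eqref{e:keep} gives $\E_Qa'\ge(1-\eps)\alpha D$. It also gives $s/2\le\E_Qa'\le2D$, so $D\ge e^{-K-3}$.
\end{proof}

\section{Graphs}

In this section the vertex sets are finite probability spaces, and $\mu$ denotes their measures. Let $k\ge2$, $B=e^k$ and $R\ge1$. A weighted bipartite graph $f:U\times V\to[0,\infty)$ is called \emph{$\eps$-spread}, with parameters $k,R,\tau,\zeta$, if the following two conditions hold.

\begin{enumerate}
\item[(S1)] We have $f\le B\omega$, where $0\le\omega\le R$ and
\[
|\E(\omega(u,v)-1)\phi(u)\psi(v)|\le\zeta\quad\text{whenever }|\phi|,|\psi|\le1 .
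\]
\item[(S2)] $\E f1_{S\times T}\le(1+\eps)\mu(S)\mu(T)+\tau$ for all $S\subseteq U$ and $T\subseteq V$.
\end{enumerate}

We shall repeatedly \emph{delete majorants}, in the following sense. Suppose that an integrand contains $j$ factors $\omega$ on distinct pairs of variables. Suppose that the remaining factor is bounded by $R'$, and becomes a product of two functions of one variable whenever all variables outside one of these pairs are fixed. Then, by (S1) and telescoping, deleting the factors $\omega$ changes the mean by at most $j\zeta R^jR'$.

Define the codegrees
\[
D_j(u_1,\dots,u_j)=\E_v\prod_{i\le j}f(u_i,v),\qquad D_0=1.
\]
The next lemma is a form of the relative sifting theorem of \cite{J}. Our stronger hypothesis on $\omega$ allows a short proof. It is essential that $\tau$ does not depend on $R$.

\begin{lemma}\label{l:codeg}
Fix $r\ge1$ and $0<\eps\le1/4$, and let $q\ge1$ be an integer. If $f$ is $\eps$-spread with $\tau\le e^{-Ck^2q}$ and $\zeta\le(2R)^{-Ck^2q^2}$, then $\|D_r\|_q\le(1+4\eps)^r$.
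\end{lemma}

\begin{proof}
Put $b=1+3\eps$. For $1\le j\le r$ write $u'=(u_2,\dots,u_j)$ and
\[
X=\bigl(D_j(u_1,u')-bD_{j-1}(u')\bigr)_+ .
\]
It suffices to show that $\|X\|_q\le\eps$, since then $\|D_j\|_q\le b\|D_{j-1}\|_q+\eps$. Deleting majorants gives $\E D_j^t\le2B^{jt}$ for integers $1\le t\le2q$. As $X\le D_j$,
\[
\E X^q\le(\E X)^{1/2}(\E X^{2q-1})^{1/2}\le(2B^{2rq}\,\E X)^{1/2}.
\]
So it is enough to prove that $\E X\le\frac12(\eps B^{-r})^{2q}$.

Let $S=S(u')=\{u_1:X>0\}$, and introduce a number $\sigma\in(0,1)$ and an integer $J\ge1$. By Cauchy--Schwarz, the tuples $u'$ with $\mu(S)<\sigma$ contribute at most $2B^r\sqrt\sigma$ to $\E X$. For the other tuples let $\phi_{u'}(v)$ be the average of $f(\cdot,v)$ over $S$. Their contribution is
\begin{multline*}
\E_{u',v}1_{\mu(S)\ge\sigma}\,\mu(S)\,(\phi_{u'}(v)-b)\prod_{i\ge2}f(u_i,v)\\
\le2B^r\,\E_{u',v}1_{\mu(S)\ge\sigma}\,(\phi_{u'}(v)/b)^J\prod_{i\ge2}\omega(u_i,v).
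\end{multline*}
Expand the $J$th power as an average over $J$ copies of $u_1$. When these copies are fixed, it becomes a function of $u'$ times a function of $v$. Hence the majorants can be deleted from the last mean with error at most $r\zeta R^r(BR/\sigma)^J$.

For fixed $u'$, condition (S2) shows that $\mu\{\phi_{u'}>1+2\eps\}\le\tau/(\eps\sigma)$. Deleting majorants once more, we have $\E_v\phi_{u'}^{2J}\le2B^{2J}$, provided that $2J\zeta(R/\sigma)^{2J}\le1$. By Cauchy--Schwarz we conclude that
\[
\E X\le2B^r\Bigl(\sqrt\sigma+\Bigl(\frac{1+2\eps}{1+3\eps}\Bigr)^J
+2B^J\sqrt{\frac\tau{\eps\sigma}}+r\zeta R^r\Bigl(\frac{BR}\sigma\Bigr)^J\Bigr).
\]
Take $J=\lceil C'kq\rceil$ and $\sigma=e^{-J}$, with $C'$ large in terms of $r$ and $\eps$. If $C$ is large in terms of $C'$, then the proviso holds and all four terms are small enough.
\end{proof}

Without the majorant, the following counting theorem is due to Filmus, Hatami, Hosseini and Kelman \cite{FHHK}. We adapt their induction on the number of vertices. The use of odd moments comes from \cite{KM,KLM}.

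\begin{theorem}\label{t:count}
For every $h\ge2$ and $\eta\in(0,1)$ there are $\eps\in(0,1)$ and $C$ with the following property. Let $f_{ij}:U_i\times U_j\to[0,\infty)$, $1\le i<j\le h$, be $\eps$-spread with $\tau\le e^{-k^C}$ and $\zeta\le(2R)^{-k^C}$. If $\E f_{ij}\ge1-\eps$ for all $i<j$, then
\[
\E\prod_{i<j}f_{ij}(u_i,u_j)\ge1-\eta .
\]
\end{theorem}

\begin{proof}
The case $h=2$ is trivial. Let $r=h-1\ge2$. We take $\eps$ small in terms of $h$ and $\eta$, and then $C$ large. The constants implied by $O(\cdot)$ in this proof depend only on $h$.

Put $f_i=f_{ih}$, $d_i(u)=\E_vf_i(u,v)$ and $U_i'=\{|d_i-1|\le\sqrt\eps\}$. By (S2), the set $\{d_i>1+2\eps\}$ has measure at most $\tau/\eps$. For $S=\{d_i<1-\sqrt\eps\}$, applying (S2) to its complement gives
\[
1-\eps\le(1-\sqrt\eps)\mu(S)+(1+\eps)(1-\mu(S))+\tau .
\]
It follows that $\mu(U_i\setminus U_i')\le4\sqrt\eps$. The graphs $f_{ij}'=f_{ij}1_{U_i'\times U_j'}$, $i<j\le r$, are still spread, and by (S2) their means are at least $1-20\sqrt\eps$. By induction, $P=\prod_{i<j\le r}f_{ij}'$ satisfies $\E P\ge1-\eta/2$.

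Let $q$ be the least even integer exceeding $2h^2k$, and put
\[
Y=\Bigl(\E_v\prod_{i\le r}f_i(u_i,v)-\prod_{i\le r}d_i(u_i)\Bigr)\prod_{i\le r}1_{U_i'}(u_i).
\]
We claim that $\|Y\|_q=O(\eps^{1/4})$.

Fix $i$, and put $b(u,v)=(f_i(u,v)-d_i(u))1_{U_i'}(u)$ and
\[
G(u,u')=\E_vb(u,v)b(u',v)=\bigl(D_2(u,u')-d_i(u)d_i(u')\bigr)1_{U_i'\times U_i'},
\]
where $D_2$ refers to $f_i$. Let $t=(1+\eps)(1+4\eps)^2$. For $q'\ge q+1$ we have
\[
(D_2-t)_+^{q+1}\le t^{q+1}(D_2/t)^{q'}.
\]
Lemma \ref{l:codeg}, with $q'$ a large constant multiple of $q$, thus gives $\|(D_2-t)_+\|_{q+1}\le\eps$. Consequently $\|G_+\|_{q+1}=O(\sqrt\eps)$. On the other hand $q+1$ is odd, and
\[
\E G^{q+1}=\E_{v_1,\dots,v_{q+1}}\Bigl(\E_u\prod_lb(u,v_l)\Bigr)^2\ge0 .
\]
Therefore $\|G\|_q\le\|G\|_{q+1}\le2\|G_+\|_{q+1}=O(\sqrt\eps)$.

By telescoping, $|Y|\le2^r\sum_i|Y_i|$, where $Y_i=\E_vb(u_i,v)\prod_{j>i}f_j(u_j,v)$. We have
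\[
\E Y_i^q=\E_{v_1,\dots,v_q}\Bigl(\E_u\prod_lb(u,v_l)\Bigr)\prod_{j>i}\Bigl(\E_u\prod_lf_j(u,v_l)\Bigr).
\]
The first factor has $L^2$ norm $\|G\|_q^{q/2}$. The $L^{2r}$ norm of any other factor is $\|D_{2r}\|_q^{q/(2r)}$, with $D_{2r}$ referring to $f_j$, and this is at most $2^q$ by Lemma \ref{l:codeg}. H\"older's inequality proves the claim.

Put $y=\eta/8$. For small $\eps$ we have $\|Y\|_q\le y/2$. The function $Y^q$ is a signed sum of $2^q$ averages of products of functions of one variable, each product being bounded by $(BR)^{rq}$. So we can delete majorants and obtain
\[
\E P(Y/y)^q\le B^{h^2}\Bigl(2^{-q}+h^2\zeta R^{h^2}\bigl(2(BR)^r/y\bigr)^q\Bigr)\le1 .
\]
Since $|Y|\le y+y(Y/y)^q$, we finally get
\begin{align*}
\E\prod_{i<j\le h}f_{ij}&\ge\E P\Bigl(\prod_id_i-|Y|\Bigr)\\
&\ge\bigl((1-\sqrt\eps)^r-y\bigr)\E P-y\ge1-\eta .\qedhere
\end{align*}
\end{proof}

\section{Proof of the main results}

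The first two statements are needed only in Case B. Fix $\lambda>0$ with $\lambda^m\le1/4$. Put $Z=\lfloor\lambda n^{1/m}\rfloor$ and
\[
\Lambda_t(f_0,f_1,f_2)=\frac1{n^2}\sum_{x,y}\E_{z\in[Z]}f_0(x,y)f_1(x+z^m+t,y)f_2(x,y+z^m+t).
\]
Let $\pi_0=(x,y)$, $\pi_1=(x+y,y)$ and $\pi_2=(x,x+y)$. We use the inverse theorem of Kravitz, Kuca and Leng \cite[Theorem 1.2]{KKL} in the form given in \cite[Theorem 3.1]{SW}.

\begin{theorem}\label{t:KKL}
Let $f_0,f_1,f_2$ be bounded by $1$ and supported on $[n]^2$. Suppose that $|\Lambda_0(f_0,f_1,f_2)|\ge\eta$, where $0<\eta<1/10$ and $n\ge H(\eta)$. Then for each $i$ there are $U,V\subseteq\Z$ with
\[
|\E_{[n]^2}f_i\cdot(1_{U\times V}\circ\pi_i)|\ge1/H(\eta).
\]
\end{theorem}

\begin{lemma}\label{l:shift}
For $0<\eta<1/10$ there are an $m$th power $W\le\exp H(\eta)$ and a number $\rho\ge1/H(\eta)$ with the following property. Let $L\ge H(\eta)$, $n=2L$ and $A\subseteq[L]^2$. If $W\mid t$ and $0\le t\le3\rho L$, then
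\[
|\Lambda_t(1_A,1_A,1_A)-\Lambda_0(1_A,1_A,1_A)|<\eta .
\]
\end{lemma}

\begin{proof}
Consider $\Phi=\Lambda_t-\Lambda_0$ on real functions bounded by $1$, with $f_0$ supported on $[L]^2$ and $f_1,f_2$ supported on $[n]^2$. We take $\rho\le1/6$, so that $z^m+t\le L$.

We use the dual function argument of \cite{PP}. Suppose that $|\Phi(f_0,f_1,f_2)|\ge\eta'$, and choose $i$. Write $\Phi=n^{-2}\sum f_iG$, where $|G|\le2$ and $G$ is supported on the square allowed for $f_i$. By Cauchy--Schwarz, replacing $f_i$ by $G/2$ makes $\Phi$ at least $\eta'^2/2$. Then $|\Lambda_0|$ or $|\Lambda_t|$ is at least $\eta'^2/4$.

Now $\Lambda_t$ is $\Lambda_0$ evaluated at $f_0$ and at translates of $f_1,f_2$ restricted to $[n]^2$. Translation preserves the family of sets $\pi_i^{-1}(U\times V)$, and the restriction removes at most $tn$ points. So in either case Theorem \ref{t:KKL} shows that $G$ has correlation at least $1/H(\eta')-O(\rho)$ with such a set. In other words, we can replace $f_i$ by the indicator of this set, restricted to the allowed square, and keep $|\Phi|\ge1/H(\eta')-O(\rho)$.

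Suppose that the conclusion fails, and make this replacement for $i=0,1,2$ in turn. There is $\eta_1\ge1/H(\eta)$ such that, for $\rho\le c\eta_1$, we end with $|\Phi|\ge\eta_1$. At this point
\[
\Phi=\frac1{n^2}\sum_{x,y}b_1(x)b_2(y)\,\E_z\bigl(b_3(x+y+z^m+t)-b_3(x+y+z^m)\bigr),
\]
where $b_1,b_2$ are indicators of subsets of $[L]$, and $b_3$ of a subset of $[3L]$. By Parseval's identity,
\[
\eta_1\le\max_\theta|\E_ze(\theta z^m)|\,|e(\theta t)-1| .
\]
For a maximizing $\theta$, Weyl's inequality gives an integer $1\le q\le\eta_1^{-C}$ with $\|q\theta\|\le\eta_1^{-C}/L$. Take $W=(\lfloor\eta_1^{-C}\rfloor!)^m$. Then $q\mid t$, so $\|t\theta\|\le3\rho\eta_1^{-C}$. This contradicts the last display if $\rho$ is a sufficiently high power of $\eta_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:A} and \ref{t:B}]
Suppose that $A\subseteq[N]^2$ is free and has density at least $\delta$. Put $k=\log(4/\delta)$. We choose parameters in the following order.

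\begin{enumerate}
\item Let $\eps_1,C_1$ be given by Theorem \ref{t:count} for $\eta=1/2$. Put $\eps=\eps_1/(100h^2)$ and $\tau=e^{-k^{C_1}}$, enlarging $C_1$ so that $\tau\le\eps$.
\item Let $K_0=k^{C_2}$ with $C_2$ large, and $\eta_0=\frac18e^{-h^2(k+K_0+3)}$.
\item In Case A let $W=1$, and let $\rho$ be a sufficiently small constant. In Case B let $\lambda^m=\eps/40$, and take $W,\rho$ from Lemma \ref{l:shift} with $\eta=\eta_0/4$. We may assume that $\rho\le\eps/100$.
\item Let $\gamma=e^{-k^{C_3}}$ with $C_3$ large.
\end{enumerate}
Both $1/\rho$ and $\log W$ are at most $e^{k^C}$.

\medskip
\emph{Claim.} Suppose that a frame has $\alpha\ge\delta/2$, surplus at least $e^{-K}$ with $2\le K\le K_0$, and side $L_0\ge\exp\exp(k^C)$. Then there is a frame with parameter $\alpha'\ge(1+2\eps)\alpha$, surplus at least $c\tau e^{-k-K}$, and side $L_1$ with $\log L_1\ge e^{-k^C}\log L_0$. Here $c$ depends only on the forms.

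\medskip
To prove the claim, apply Proposition \ref{p:unif}. Write $a$ for $a'$, and put $\beta=(1-\eps)\alpha\ge e^{-k}$. Thus $Q=[L]^2$ and $\E_Qa\ge\beta D$.

\emph{Construction of the graphs.} For $v\in\Z^h$ let $p_{ij}(v)$ be the crossing point of the lines $\ell_i=v_i$ and $\ell_j=v_j$. Call $v$ \emph{integral} if all these points lie in $\Z^2$. Put
\[
\Delta=\prod_{i<j}|\det(\ell_i,\ell_j)|,\qquad M=\lfloor\rho L/W\rfloor .
\]
Fix an integral $v$. For $u\in[M]^h$, the point $p=p_{ij}(v+W\Delta u)$ depends only on $u_i,u_j$. It ranges over a subset of a grid of step $W$ and side $\asymp M$.

Let $n_i(u_i)=\nu_i(v_i+W\Delta u_i)$, and let $\bar n_i$ be its average over $[M]$. Give $U_i=[M]$ the measure $\mu_i=n_i/(M\bar n_i)$. Define
\[
\omega_{ij}(u_i,u_j)=\prod_{l\ne i,j}\frac{\nu_l(\ell_l(p))}{\delta_l},\qquad
f_{ij}(u_i,u_j)=\frac{a(p)}{\beta\,n_i(u_i)n_j(u_j)\prod_{l\ne i,j}\delta_l},
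\]
with $0/0=0$. Then $f_{ij}\le e^k\omega_{ij}$ and $\omega_{ij}\le R:=1/D$.

Put $\zeta=C\gamma/(\rho^2D)$. Part 1) of Lemma \ref{l:vN} gives $|\bar n_i/\delta_i-1|\le\zeta$. For $l\ne i,j$ we have
\[
\ell_l(p)=\ell_l(p_{ij}(v))+W\lambda_l(u_i,u_j),
\]
where the integer forms $u_i,u_j,\lambda_l$ are pairwise independent and have bounded coefficients. Replacing the $\nu_l$ by $\delta_l$ one at a time and using part 2) of the same lemma, we obtain (S1). If $C_3$ is large, then $\zeta$ is small enough for Theorem \ref{t:count}, and also $\zeta\le\tau/(10h)$.

For $S,T\subseteq[M]$ let $\Pi$ be the set of points $p$ with $u_i\in S$ and $u_j\in T$. Put $V=M^2\bar n_i\bar n_j\prod_{l\ne i,j}\delta_l$, so that $|V/(M^2D)-1|\le3\zeta$. Then
\begin{equation}\label{e:face}
\sum_{\Pi}a=\beta V\,\E f_{ij}1_{S\times T},\qquad
\sum_\Pi\prod_l\nu_l\circ\ell_l=V\,\E\omega_{ij}1_{S\times T},
\end{equation}
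where the means are taken with respect to $\mu_i\times\mu_j$.

\emph{Some graph is not spread.} Suppose, to the contrary, that all the $f_{ij}$ are $4\eps$-spread for every integral $v$. Choose an integer point $p_0=(x,y)$ uniformly from $[1-\eps L/10,\,L+\eps L/10]^2$. In Case A put $v_i=\ell_i(p_0)$. In Case B take $n=2L$, choose $z\in[Z]$ uniformly and independently, and put
\[
v=(x,\ y,\ x+y+z^m+2WM).
\]
In both cases, for fixed $u$ and $z$, the point $p_{ij}(v+W\Delta u)$ is a translate of $p_0$ by at most $\eps L/10$ in each coordinate. So it takes each value in $Q$ with probability at least $(1-\eps)/L^2$.

By \eqref{e:face}, the random variable $\E f_{ij}$ has expectation at least $1-2\eps$. By (S2) it never exceeds $1+5\eps$. Markov's inequality shows that it is below $1-\eps_1$ with probability at most $7\eps/\eps_1<1/h^2$. Hence with probability at least $1/2$ Theorem \ref{t:count} applies, and $\E\prod f_{ij}\ge1/2$.

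We have $f_{ij}\le1_{A\cap Q}(p)/(\beta D)$, and the measure $\prod\mu_i$ is at most $2/D$ times the uniform measure. Therefore, for $v$ as above and uniform $u\in[M]^h$,
\begin{equation}\label{e:many}
\mathbb P\bigl(p_{ij}(v+W\Delta u)\in A\cap Q\text{ for all }i<j\bigr)\ge\tfrac18(\beta D)^{h^2}\ge\eta_0 .
\end{equation}

In Case A, since $A$ is free, this event forces three of the lines to be concurrent. For each triple of lines this is a nontrivial linear equation in $u$. So the probability is at most $h^3/M<\eta_0$.

In Case B the three points form a corner of side $z^m+t$, where
\[
t=W(2M+u_3-u_1-u_2)\in[0,3\rho L].
\]
For fixed $u$ the probability is at most $4\Lambda_t(1_{A\cap Q},1_{A\cap Q},1_{A\cap Q})$. Since $A$ is free, the corresponding value of $\Lambda_0$ is zero. By Lemma \ref{l:shift} the probability is less than $\eta_0$.

Both cases contradict \eqref{e:many}.

\emph{The new frame.} We have shown that for some $v,i,j,S,T$,
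\[
\E f_{ij}1_{S\times T}>(1+4\eps)\mu_i(S)\mu_j(T)+\tau .
\]
Restrict $\nu_i$ to $v_i+W\Delta S$ and $\nu_j$ to $v_j+W\Delta T$, and leave the other $\nu_l$ unchanged. These are the new one-dimensional functions. Their product is $F'=1_\Pi\prod_l\nu_l\circ\ell_l$. Take the function $a1_\Pi$, the parameter $\alpha'=(1+4\eps)\beta\ge(1+2\eps)\alpha$, and a grid of step $W$ and side $\asymp M$ containing $\Pi$. By \eqref{e:face} and (S1),
\[
\sum(a1_\Pi-\alpha'F')\ge\beta V(\tau-2\zeta)\ge\tfrac14\beta D\tau M^2 .
\]
So the new surplus is at least $c\tau e^{-k-K}$. Since $M\ge\sqrt L$, the bound on the side also holds. This proves the claim.

\medskip
Start with the frame $Q=[N]^2$, $f_i=1$, $a=1_A$, $\alpha=\delta/2$. Its surplus is at least $e^{-k}$. Apply the claim $\lceil k/\eps\rceil$ times. Each application increases $K$ by at most $k+k^{C_1}+O(1)$, independently of $C_2$. Thus $K\le K_0$ throughout if $C_2$ was chosen large enough. The logarithm of the side is divided by at most $e^{k^C}$ in total, so all the applications are possible when $N\ge\exp\exp(k^C)$.

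The last frame has positive surplus and
\[
\alpha\ge(1+2\eps)^{k/\eps}\,\delta/2\ge e^k\delta/2>1 .
\]
This contradiction proves both theorems.
\end{proof}

We finish with the standard lower bound.

\begin{proposition}\label{p:lower}
For $h\ge3$ there is a subset of $[N]^2$ of density $\gg\exp(-C\sqrt{\log N})$ that contains no arrangement.
\end{proposition}

\begin{proof}
All triangles with sides in the directions of the first three lines are images of one triangle under maps $p\mapsto p_0+tp$, $t\ne0$. Choose an integer linear form $\ell$ that takes the vertices of this triangle to a nonconstant three-term progression. By Behrend's theorem \cite{Be}, there is a set $S\subseteq[N]$ of density $\gg\exp(-C\sqrt{\log N})$ without such progressions. None of the sets $[N]^2\cap\ell^{-1}(S+j)$ contains an arrangement. Averaging over $|j|\le CN$ gives one of the required density.
\end{proof}

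\end{document}
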